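\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\M}{\mathcal M}

\title{Exact Results For the Ito Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We solve the initial value problem of the Ito equation and determine its multi-solitons. On the $n$-th invariant manifold of Li, Li and Lou, the flow is linearized by a constant matrix in $so(2n+1)$. This proves, for every $n$, the form of the $\tau$-function that Li and Li inferred from numerical data for $n=2,3$. In the generic case it also gives the dependence on $x$, by Pfaffians containing an arbitrary function. For arbitrary real Schwartz data, the solution is given by one linear evolution equation and one Fredholm determinant, whose first zero is the exact lifespan. A positivity condition on the data implies global existence. Finally, the multi-solitons do not exhaust the decaying solutions, but they approximate each of them on compact sets. This decides a conjecture of Li and Li.

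keywords: Ito equation, invariant manifold, $\tau$-function, Fredholm determinant.
\end{abstract}

\section{Introduction}

In 1980 Ito \cite{Ito} wrote down the bilinear equation
\begin{equation}
D_t(D_t+D_x^3)f\cdot f=0 .
\end{equation}
Reversing $t$ and putting $u=6(\ln f)_{xx}$, $v=2(\ln f)_{xt}$ turns it into
\begin{equation}
u_t=3v_x,\qquad v_t=(uv)_x+v_{xxx}, \label{Ito}
\end{equation}
which is what we mean by the Ito equation. Drinfeld and Sokolov \cite{DS} derived it from Lie algebras, with the Lax pair
\begin{equation}
\hat L=\partial^3+u\partial+u_x+v\partial^{-1},\qquad \hat P=\partial(\partial^2+u).
\end{equation}
Its Hamiltonian structures are due to Liu \cite{Liu}. In these variables Ito's solitons read
\begin{equation}
f=\sum_{J\subset\{1,\dots,n\}}\ \prod_{i<j\in J}
\frac{(p_i-p_j)(p_i^3-p_j^3)}{(p_i+p_j)(p_i^3+p_j^3)}\ \prod_{j\in J}e^{p_jx+p_j^3t+\eta_j}. \label{ItoSol}
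\end{equation}

Further special solutions have been obtained by the bilinear method \cite{ZC,CCFZ}, a Darboux transformation \cite{DT} and direct linearization \cite{FN}. Li, Li and Lou \cite{LLL} required $v$ to be a sum of $n$ eigenfunctions of $\hat L$. The resulting multi-solitons contain an arbitrary function of $x$, and the lowest cases were solved in \cite{LLL}. Li and Li \cite{LL} integrated the corresponding ordinary differential equations (ODEs) numerically for $n=2$ and $n=3$. From the data they inferred a $\tau$-function made of $2^n$ exponentials in $t$. They left the dependence on $x$ open, and conjectured that the multi-solitons completely solve (\ref{Ito}) under vanishing boundary conditions. We know of no later answer to these questions, and of no solution formula for general initial data. This paper supplies both.

Several of our tools have precedents. Matrix Riccati equations were applied to BKP in \cite{DMH}, and flows on Fredholm Grassmannians to other equations in \cite{DMSW}. Lemma \ref{cov} is a coordinate-free form of the iterated Moutard transformation \cite{AN}. Section 3.3 uses a Gelfand--Levitan equation in the time variable. Related ideas are the evolution of Weyl functions \cite{Sak}, Simon's $A$-equation \cite{Sim} and G\'erard's formula for the Benjamin--Ono equation \cite{Ger}. The models for Section 3.4 are the closure of the KdV solitons \cite{Mar} and the density of finite-gap potentials \cite{CK}.

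Section 2 linearizes the ODEs. Section 3 contains the results: the dependence of the multi-solitons on $t$ (Theorem \ref{T1}) and on $x$ (Theorem \ref{T2}), the solution of the initial value problem (Theorem \ref{T3}), and the answer to the conjecture (Theorem \ref{T4}). Section 4 concludes.

\section{Linearization of the ODEs for the solitons of the Ito equation}

A prime denotes $\partial_x$ and a dot $\partial_t$. For column vectors, $p\wedge r=pr^T-rp^T$. Functions are smooth, and they may be complex until Section 3.3.

Let $\Lambda$ be a constant $n\times n$ matrix and $a$ a constant vector. We call $(u,v)$ an \emph{$n$-soliton} on a rectangle containing $(x_0,0)$ if some vector function $\varphi$ satisfies
\begin{align}
&\varphi''''+(u\varphi')'+v\varphi=\Lambda\varphi',\qquad v=a^T\varphi', \label{X}\\
&\dot\varphi=\sigma:=\varphi'''+u\varphi',\qquad \dot u=3v'. \label{T}
\end{align}
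Then $(u,v)$ solves (\ref{Ito}). The system of \cite{LLL,LL} is the case $\Lambda=\diag(\lambda_i)$, $a=(1,\dots,1)^T$.

\medskip
\noindent{\bf Remark 1:} A general $\Lambda$ gives no new pairs $(u,v)$. Call $(\Lambda,a)$ \emph{observable} if the rows $a^T\Lambda^k$ span $\mathbb C^n$. If they span a space of dimension $n_1$, replace $\varphi$ by $(a^T\Lambda^k\varphi)_{0\le k<n_1}$. This gives an observable pair in companion form. A constant shift $\varphi\to\varphi+b$ replaces $\Lambda$ by $\Lambda+ba^T$. The pair stays observable, and the characteristic polynomial can be prescribed at will. Choosing distinct real roots, diagonalizing and rescaling, we reach the form of \cite{LL}.
\medskip

At each fixed $x$, the quantities $u,\varphi,\varphi',\varphi'',\varphi'''$ obey the $4n+1$ ODEs of \cite{LL}:
\begin{equation}
\dot u=3v',\qquad \dot\varphi=\sigma,\qquad
\partial_t\varphi^{(j)}=\Lambda\varphi^{(j)}-(v\varphi)^{(j-1)}\quad(j=1,2,3). \label{ODE}
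\end{equation}
They imply
\begin{equation}
\dot\sigma=\Lambda\sigma-(a^T\sigma)\varphi+v'\varphi'-v\varphi''. \label{sig}
\end{equation}

Conversely, take data satisfying (\ref{X}) at $t=0$, and solve (\ref{ODE}) with independent unknowns $\varphi_j$ in place of $\varphi^{(j)}$. Put $d_j=\partial_x\varphi_j-\varphi_{j+1}$ for $j=0,1,2$, and $d_3=\partial_x\sigma-\dot\varphi_1$. By (\ref{ODE}) and (\ref{sig}), each of
\[
\dot d_0-d_3,\quad \dot d_1,\quad \dot d_2,\quad \dot d_3-\Lambda d_3+(a^Td_3)\varphi_0
\]
is linear and homogeneous in $d_0,d_1,d_2$. Hence all $d_j$ stay zero, and we obtain an $n$-soliton. Since (\ref{X}) is an ODE in $x$ for any given $u$, every initial value of (\ref{ODE}) occurs in this way.

Define a matrix $G$ by $G(x_0,0)=\frac12\varphi\varphi^T$ and the first two of the equations
\begin{equation}
G'=\varphi\varphi'^T,\qquad \dot G=\varphi\dot\varphi^T+\varphi''\wedge\varphi',\qquad
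\dot\varphi=\varphi'''+u\varphi'. \label{H}
\end{equation}
The third equation makes the first two compatible. Note that $G+G^T=\varphi\varphi^T$ everywhere.

\begin{lemma}\label{ric}
There are a constant vector $c$ and a constant skew matrix $\Gamma$ such that
\begin{equation}
\dot\varphi=\Lambda\varphi-Ga+c,\qquad
\dot G=\Lambda G+G\Lambda^T+(c-Ga)\varphi^T+\Gamma. \label{Ric}
\end{equation}
In terms of the values at $(x_0,0)$,
\begin{equation}
c=\sigma-\Lambda\varphi+\tfrac12(a^T\varphi)\varphi,\qquad
\Gamma=\varphi\wedge\sigma+\varphi''\wedge\varphi'+\tfrac12(\Lambda\varphi)\wedge\varphi. \label{cG}
\end{equation}
\end{lemma}

\begin{proof}
Let (\ref{Ric}) define $c$ and $\Gamma$ as functions. Then (\ref{cG}) holds at $(x_0,0)$. Put $\delta=\partial_t-\Lambda$, so that $c-Ga=\delta\varphi$. By (\ref{X}), $c'=\delta\varphi'+v\varphi=0$, and by (\ref{sig}), $\dot c=0$. From (\ref{H}) we find $\Gamma'=\varphi(\delta\varphi'+v\varphi)^T=0$ and
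\[
\dot\Gamma=\varphi\wedge\delta\sigma+(\delta\varphi'')\wedge\varphi'+\varphi''\wedge\delta\varphi' .
\]
By (\ref{ODE}) and (\ref{sig}), the three terms are $v'\varphi\wedge\varphi'-v\varphi\wedge\varphi''$, $-v'\varphi\wedge\varphi'$ and $v\varphi\wedge\varphi''$. They cancel.
\end{proof}

Write matrices with $2n+1$ rows in blocks $(A_1;A_2;A_3)$ of heights $n,1,n$, and put
\[
\langle A,B\rangle=A_1^TB_3+A_3^TB_1-A_2^TB_2 .
\]
A \emph{frame} is a $(2n+1)\times n$ matrix $E$ of rank $n$ with $\langle E,E\rangle=0$. Two examples are
\[
V=(I;0;0),\qquad F=(G;\varphi^T;I).
\]
The vector $\nu=(\varphi;1;0)$ has $\langle\nu,\nu\rangle=-1$. Together with $F$ it spans the orthogonal complement of $F$. We use the standard fact that the spans of frames form an irreducible variety. It is covered by the $2^n$ charts obtained from $\{\det E_3\ne0\}$ by exchanging rows of $E_1$ with the corresponding rows of $E_3$.

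Equations (\ref{Ric}) are equivalent to
\begin{equation}
\dot F=\M F-F(a\varphi^T-\Lambda^T),\qquad
\M=\begin{pmatrix}\Lambda&c&\Gamma\\ a^T&0&c^T\\ 0&a&-\Lambda^T\end{pmatrix}. \label{M}
\end{equation}
Matrices of this shape are exactly the elements of $so(2n+1)$, for our form, with $\langle V,\M V\rangle=0$. If $\dot Q=(a\varphi^T-\Lambda^T)Q$ and $Q(x,0)=I$, then
\begin{equation}
e^{t\M}F(x,0)=F(x,t)Q(x,t). \label{lin}
\end{equation}
So $Q$ is the bottom block of the left side, and $\varphi^TQ$ is its middle block. This solves (\ref{ODE}). To expand the solution we need two more lemmas.

\begin{lemma}\label{cov}
Let the frame $F=(G;\varphi^T;I)$ satisfy (\ref{H}), and let $U$ be a constant matrix preserving $\langle\,,\rangle$. Suppose $UF=\tilde FR$, with $\tilde F=(\tilde G;\tilde\varphi^T;I)$ and $R$ invertible. Then $\tilde F$ satisfies (\ref{H}) with $u$ replaced by $u+3(\ln\det R)''$.
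\end{lemma}

\begin{proof}
With $\xi=\varphi'$, equations (\ref{H}) say
\[
F'=\nu\xi^T,\qquad \langle F,\dot F\rangle=\xi'\wedge\xi,\qquad
\langle\nu,\dot F\rangle=-(\xi''+u\xi)^T .
\]
Choose $\mu$ so that $U(\nu-F\mu)$ has zero bottom block. This vector is orthogonal to $\tilde F$ and has square $-1$, so it is $\pm\tilde\nu$. Changing $U$ to $-U$ if necessary, we take the sign $+$. Differentiating $UF=\tilde FR$ in $x$ gives
\[
R'=R\mu\xi^T,\qquad \tilde F'=\tilde\nu\tilde\xi^T,\qquad R^T\tilde\xi=\xi .
\]
Hence $\rho:=\mu^T\xi$ equals $(\ln\det R)'$. The vector $U^{-1}\tilde\nu'=\nu'-\rho\nu-F\mu'$ has square zero. Thus $2\xi^T\mu'=-\rho^2$, that is, $\mu^T\xi'=\rho'+\rho^2/2$. It follows that
\[
R^T\tilde\xi'=\xi'-\rho\xi,\qquad R^T\tilde\xi''=\xi''-\rho\xi'+(\rho^2/2-2\rho')\xi .
\]
Now pair $U\dot F=\dot{\tilde F}R+\tilde F\dot R$ with $\tilde F$ and with $\tilde\nu$. The first pairing gives $\langle\tilde F,\dot{\tilde F}\rangle=\tilde\xi'\wedge\tilde\xi$. The second gives
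\[
R^T\dot{\tilde\varphi}=\xi''+u\xi+(\rho'+\rho^2/2)\xi-\rho\xi'
=R^T\bigl(\tilde\xi''+(u+3\rho')\tilde\xi\bigr). \qedhere
\]
\end{proof}

\begin{lemma}\label{pf}
Let $F=(G;\varphi^T;I)$ and $F_*=(I;-\varphi_*^T;G_*)$ be frames. Put $\beta=\varphi/\sqrt2$ and
\[
B=\begin{pmatrix}0&\beta^T\\-\beta&\frac12(G-G^T)\end{pmatrix},
\]
with indices $0,\dots,n$. Form $B_*$ in the same way from $\alpha=\varphi_*/\sqrt2$ and $G_*$. Then
\[
\det\langle F_*,F\rangle=\Bigl(\sum_J\Pf(B_*)_J\,\Pf B_J\Bigr)^2,
\]
where $J$ runs over the even subsets of $\{0,\dots,n\}$ and $\Pf B_\emptyset=1$.
\end{lemma}

\begin{proof}
For any skew matrices $B_*,B$, the right side equals $\det(I+B_*^TB)$. This is the classical summation formula for Pfaffians \cite{IW}. With $\Delta=\langle F_*,F\rangle=I+G_*^TG+2\alpha\beta^T$, multiplication gives
\[
\begin{pmatrix}1&0\\-\alpha&I\end{pmatrix}(I+B_*^TB)\begin{pmatrix}1&-\beta^T\\0&I\end{pmatrix}
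=\begin{pmatrix}1+\alpha^T\beta&-\alpha^TG-\beta^T\\-G_*^T\beta-\alpha&\Delta\end{pmatrix}.
\]
The Schur complement of $\Delta$ here is $(1+\varepsilon)/2$, where
\[
\varepsilon=\langle\nu_*,X\rangle,\qquad \nu_*=(0;-1;\varphi_*),\qquad X=\nu-F\Delta^{-1}\langle F_*,\nu\rangle .
\]
Both $X$ and $\nu_*$ are orthogonal to $F_*$ and have square $-1$, so $\varepsilon^2=1$. But $\varepsilon$ is a rational function of the free entries of $B$ and $B_*$, equal to $1$ at the origin. Hence $\varepsilon=1$.
\end{proof}

\section{Exact results}

Denote the eigenvalues of $\M$ by $0,\pm\Omega_1,\dots,\pm\Omega_n$, and put $\omega_j=\Omega_j/2$. They depend on neither $x$ nor $t$. We call $\M$ \emph{regular} if the $\Omega_j^2$ are distinct and nonzero. In that case some $U$ preserving the form gives
\[
U\M U^{-1}=\M_0:=\diag(\Omega,0,-\Omega),\qquad \Omega=\diag(\Omega_j).
\]

\subsection{Dependence on $t$}

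As in \cite{LL}, let $\dot{\mathsf f}=a^T\varphi$ and $\mathsf f|_{t=0}=0$. Define $f$ by $f^2=\det Q$ and $f|_{t=0}=1$.

\begin{theorem}\label{T1}
For every $n$ and every $n$-soliton,
\begin{equation}
\mathsf f=t\tr\Lambda+\ln f^2,\qquad u=u(x,0)+6(\ln f)_{xx},\qquad v=2(\ln f)_{xt}. \label{tau}
\end{equation}
If $\M$ is regular, then
\begin{equation}
f=\sum_{\epsilon\in\{1,-1\}^n}b_\epsilon(x)e^{(\epsilon\cdot\omega)t},\qquad
\varphi_j=\frac1f\sum_{\epsilon\in\{1,-1\}^n}a^j_\epsilon(x)e^{(\epsilon\cdot\omega)t}. \label{form}
\end{equation}
In all cases $f$ and $f\varphi_j$ are annihilated by $\prod_\epsilon(\partial_t-\epsilon\cdot\omega)$.
\end{theorem}

\begin{proof}
Since $\partial_t\ln\det Q=a^T\varphi-\tr\Lambda$, we have (\ref{tau}). Let $\mathcal E$ be the span of the exponentials in (\ref{form}) if $\M$ is regular, and the kernel of $\prod_\epsilon(\partial_t-\epsilon\cdot\omega)$ otherwise. We claim that for any constant frames $E$ and $E^\circ$, the function $\det\langle E,e^{t\M}E^\circ\rangle$ is the square of an element of $\mathcal E$.

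Let $\M$ be regular and the frames generic. Up to invertible right factors, $UE$ then has the shape of $F_*$, and $UE^\circ=(\tilde G;\tilde\varphi^T;I)$. We have
\[
e^{t\M_0}(\tilde G;\tilde\varphi^T;I)=(e^{t\Omega}\tilde Ge^{t\Omega};\ \tilde\varphi^Te^{t\Omega};\ I)\,e^{-t\Omega}.
\]
So in Lemma \ref{pf} the term with index $J$ acquires the factor $\exp(t\sum_{j\in J}\Omega_j)$, where $\Omega_0=0$. The determinant also acquires the factor $e^{-t\tr\Omega}$. This proves the claim in the generic case. Regular matrices are dense in $so(2n+1,\mathbb C)$, and generic frames are dense among all frames. Along an approximating sequence the square roots are locally bounded entire functions of $t$. A convergent subsequence proves the claim in general.

Take $E^\circ=F(x,0)$ and use (\ref{lin}). The choice $E=V$ gives $f\in\mathcal E$. Next let $E=(I;-2e_j^T;2e_je_j^T)$, with $e_j$ the $j$-th unit vector. By Lemma \ref{pf} the determinant is $(1+\varphi_j)^2f^2$, so $f\varphi_j\in\mathcal E$.
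\end{proof}

Equations (\ref{tau}) and (\ref{form}) are the formulas proposed in \cite{LL}. Some regularity assumption is necessary for (\ref{form}): if $n=1$, $a=1$ and $\Lambda=c=0$, then $f=1+t\varphi(x,0)/2$.

In \cite{LL} the $\Omega_j$ were found from the limit of $\varphi$ as $t\to\infty$. They can be read off the initial values instead. For $\Lambda=\diag(\lambda_i)$ and $a=(1,\dots,1)^T$, block elimination gives
\[
\frac{\det(z-\M)}{z\prod_i(z^2-\lambda_i^2)}
=1-\sum_i\frac{2c_i}{z^2-\lambda_i^2}
-\sum_{i<j}\frac{2(\lambda_i-\lambda_j)\Gamma_{ij}}{(z^2-\lambda_i^2)(z^2-\lambda_j^2)} .
\]

For the $n=2$ data of \cite{LL}, $\lambda=(1,2)$, and (\ref{cG}) gives $c=(-1,4)^T$, $\Gamma_{12}=7/2$. Therefore
\[
\Omega_j^4-11\Omega_j^2+11=0,\qquad \Omega_{1,2}^2=\tfrac12(11\pm\sqrt{77}).
\]
These are the values $3.1444\ldots$ and $1.0547\ldots$ reported there.

For the $n=3$ data, $\lambda=(1,2,5)$, $c=\frac12(-15,7,25)^T$ and $(\Gamma_{12},\Gamma_{13},\Gamma_{23})=(\frac{27}2,26,\frac{25}2)$. Therefore
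\[
\Omega_j^6-47\Omega_j^4+311\Omega_j^2-457=0,
\]
in agreement with the reported $6.2770\ldots$, $2.3417\ldots$ and $1.4543\ldots$.

\subsection{Dependence on $x$}

Let $q(x)$ be any function, and let $\Omega_1^2,\dots,\Omega_n^2$ be distinct and nonzero. Take any solutions of the linear equations
\begin{equation}
h_j'''+qh_j'=\Omega_jh_j,\qquad j=1,\dots,n. \label{h}
\end{equation}
With $h_0=1$ and $\Omega_0=0$, define a skew matrix $S$, and a new function $f$, by
\begin{align}
S_{ij}&=\frac{(\Omega_j-\Omega_i)h_ih_j+2(h_i''h_j'-h_i'h_j'')}{\Omega_i+\Omega_j},\qquad 0\le i<j\le n,\nonumber\\
f&=\sum_J\Pf S_J\prod_{i<j\in J}\frac{\Omega_j-\Omega_i}{\Omega_j+\Omega_i}\ \prod_{j\in J}e^{\Omega_jt}. \label{F}
\end{align}
Again $J$ runs over the even subsets of $\{0,\dots,n\}$.

\begin{theorem}\label{T2}
Wherever $f\neq0$, the pair
\begin{equation}
u=q+6(\ln f)_{xx},\qquad v=2(\ln f)_{xt} \label{uv}
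\end{equation}
is an $n$-soliton. Conversely, every $n$-soliton with $(\Lambda,a)$ observable and $\M$ regular has this form near each point.
\end{theorem}

\begin{proof}
We begin with the converse, near $(x_0,0)$. Choose the signs of the $\Omega_j$ so that $UF=\tilde FR$ with $R$ invertible. Equation (\ref{lin}) gives
\[
RQ=e^{-t\Omega}R(x,0),\qquad \dot{\tilde\varphi}=\Omega\tilde\varphi,\qquad
\dot{\tilde G}=\Omega\tilde G+\tilde G\Omega .
\]
By the first identity and (\ref{tau}), $q:=u+3(\ln\det R)''$ is independent of $t$. By Lemma \ref{cov}, $\tilde\varphi_j$ solves (\ref{h}) and
\begin{equation}
(\Omega_i+\Omega_j)\tilde G_{ij}=\Omega_j\tilde\varphi_i\tilde\varphi_j
+\tilde\varphi_i''\tilde\varphi_j'-\tilde\varphi_i'\tilde\varphi_j''. \label{Gt}
\end{equation}

The top block of $UV$ is invertible. Indeed, let $W$ be the intersection of the span of $V$ with the isotropic, $\M$-invariant space $U^{-1}\{(0;0;z)\}$. If $(y;0;0)\in W$, its image $(\Lambda y;a^Ty;0)$ has square zero. So $a^Ty=0$ and the image lies in $W$. By observability $W=0$, which is the assertion.

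Thus $UV=F_*R_*$ with $R_*$ constant and invertible. The relation $\langle V,\M V\rangle=0$ becomes $G_*^T\Omega=\Omega G_*$. In the notation of Lemma \ref{pf}, with $\alpha_0=1$, this gives
\begin{equation}
(G_*)_{ij}=\frac{2\Omega_j\alpha_i\alpha_j}{\Omega_i+\Omega_j},\qquad
(B_*)_{ij}=\frac{\Omega_j-\Omega_i}{\Omega_j+\Omega_i}\alpha_i\alpha_j . \label{Gs}
\end{equation}
Put $h_j=\alpha_j\tilde\varphi_j(x,0)/\sqrt2$. Schur's identity states that the Pfaffian of the matrix $\bigl(\frac{\Omega_j-\Omega_i}{\Omega_j+\Omega_i}\bigr)$ is the product of its entries above the diagonal. With (\ref{Gt}) and Lemma \ref{pf}, it gives $\det\langle F_*,\tilde F\rangle=f^2$. Finally
\[
I=\langle V,F\rangle=R_*^T\langle F_*,\tilde F\rangle R,
\]
so $f^2\det R$ is constant. This yields (\ref{uv}).

For the direct statement, put $\tilde\varphi_j=\sqrt2h_je^{\Omega_jt}$ and define $\tilde G$ by (\ref{Gt}). By (\ref{h}), $\tilde F$ is a frame satisfying (\ref{H}) with $q$ in place of $u$. Define $F_*$ by (\ref{Gs}) with all $\alpha_j=1$. By Witt's theorem, some $U$ preserving the form has $UV=F_*$. Then $\M=U^{-1}\M_0U$ has the shape (\ref{M}).

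Write $U^{-1}\tilde F=F\Delta$, where $\Delta=\langle F_*,\tilde F\rangle$ has determinant $f^2$. By Lemma \ref{cov}, $F$ satisfies (\ref{H}) with the $u$ of (\ref{uv}). Since $\dot{\tilde F}=\M_0\tilde F+\tilde F\Omega$, it also satisfies (\ref{M}), with
\[
a\varphi^T-\Lambda^T=\dot\Delta\Delta^{-1}-\Delta\Omega\Delta^{-1}.
\]
Taking the trace gives $a^T\varphi'=v$. Differentiating the first equation of (\ref{Ric}) in $x$ gives (\ref{X}).
\end{proof}

The hypotheses of the converse fail only on a proper algebraic set of parameters and initial values. For $q=0$ and $h_j=e^{p_jx+\eta_j}$ we have $S_{ij}=\frac{p_j-p_i}{p_j+p_i}h_ih_j$, and (\ref{F}) reduces to (\ref{ItoSol}).

\subsection{Arbitrary initial data}

From now on all functions are real. Let $v_0$ belong to the Schwartz class $\mathcal S$, and let $u_0$ be bounded together with all its derivatives. A \emph{solution} of (\ref{Ito}) will mean one with $v$ a smooth $\mathcal S$-valued function of $t$. We take $t\ge0$; the symmetry $(x,t)\to(-x,-t)$ covers $t\le0$.

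Consider the linear problem
\begin{equation}
\dot\psi=\psi'''+(u_0\psi)'+v_0\int_{-\infty}^x\psi\,dy,\qquad \psi(x,0)=v_0(x). \label{psi}
\end{equation}
It has a unique solution, smooth in $t\in\mathbb R$ with values in $\mathcal S$. To see this, note that solutions of $\dot g=g'''+(u_0g)'$ obey the usual $H^m$ energy estimates and, for a weight $\varpi$,
\begin{equation}
\frac{d}{dt}\int\varpi g^2=3\int\varpi'g'^2+\int(\varpi u_0'-\varpi'u_0-\varpi''')g^2 . \label{en}
\end{equation}
As in \cite{Kato}, interpolation then shows that this equation defines a strongly continuous group on each space $H^{2j}\cap L^2((1+x^2)^jdx)$, $j\ge1$. The last term of (\ref{psi}) is a bounded operator on these spaces, whose intersection is $\mathcal S$.

Define
\[
\Psi(x,t)=\int_{-\infty}^x\psi(y,t)\,dy,\qquad \Theta(x,t)=1+\int_0^t\Psi(x,s)\,ds,
\]
and
\begin{equation}
k(x;s,r)=\int_{-\infty}^x\Theta(y,s)\psi(y,r)\,dy,\qquad
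D(x,t)=\det\bigl(1+k(x;\cdot,\cdot)\bigr)_{L^2(0,t)}. \label{D}
\end{equation}
The Fredholm determinant $D$ is smooth for all $x$ and all $t\ge0$, and it extends continuously to $x=\pm\infty$. It equals $1$ at $t=0$ and at $x=-\infty$. Let $T^*>0$ be the supremum of those $T$ for which $D\ne0$ on $[-\infty,\infty]\times[0,T]$.

\begin{theorem}\label{T3}
The Ito equation has exactly one solution on $[0,T^*)$ with data $(u_0,v_0)$, namely
\begin{equation}
u=u_0+3(\ln D)_{xx},\qquad v=(\ln D)_{xt}. \label{main}
\end{equation}
If $T^*<\infty$, then $D(x^*,T^*)=0$ for some finite $x^*$, and $\sup_x|u(x,t)|\to\infty$ as $t\to T^*$.
\end{theorem}

\begin{proof}
Fix $T<T^*$. For $0\le t\le T$ the equation
\begin{equation}
\chi(x,t;r)+\int_0^t\chi(x,t;s)k(x;s,r)\,ds=k(x;t,r) \label{GL}
\end{equation}
has a unique solution for $r\in[0,t]$, and it then defines $\chi$ for all $r$. The inverse of $1+k$ is bounded uniformly in $x$. Hence $\chi$ is smooth and bounded, it vanishes at $x=-\infty$, and $\chi'$ is smooth in $(t,r)$ with values in $\mathcal S$. Since $\chi$ is a row of the resolvent kernel, Fredholm's formula gives $\partial_t\ln D=\chi(x,t;t)$. So the functions (\ref{main}) satisfy $v=\chi'(x,t;t)$, $\dot u=3v'$ and the initial conditions.

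\emph{Step 1: an identity.} For fixed $(x,t)$, abbreviate $\chi(s)=\chi(x,t;s)$, and put
\[
Z(y)=\Theta(y,t)-\int_0^t\chi(s)\Theta(y,s)\,ds,\qquad \eta(s)=1-\int_s^t\chi .
\]
Integration by parts gives $Z(y)=\eta(0)+\int_0^t\eta(s)\Psi(y,s)\,ds$. Equation (\ref{GL}) reads
\begin{equation}
\eta_r(r)=\chi(r)=\int_{-\infty}^xZ(y)\psi(y,r)\,dy . \label{Z}
\end{equation}
Multiply by $\eta(r)$ and integrate over $[0,t]$. The result is
\[
\tfrac12\bigl(1-\eta(0)^2\bigr)=\int_{-\infty}^xZZ_y\,dy=\tfrac12\bigl(Z(x)^2-\eta(0)^2\bigr).
\]
By continuity from $t=0$, we conclude that $Z(x)=1$.

\emph{Step 2: the first linear equation.} By Step 1, the $x$-derivative of (\ref{GL}) is
\begin{equation}
\chi'(x,t;r)+\int_0^t\chi'(x,t;s)k(x;s,r)\,ds=\psi(x,r). \label{chix}
\end{equation}
Differentiating in $t$, we see that $\dot\chi'$ solves (\ref{GL}) with right side $-v\,k(x;t,r)$. Therefore
\begin{equation}
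\dot\chi'=-v\chi . \label{L1}
\end{equation}

\emph{Step 3: the second linear equation.} Put $\kappa=\dot\chi+\chi_r-\chi'''-u\chi'$. Then
\[
\kappa'(x,t;t)=\dot v-v'''-(uv)' .
\]
Using (\ref{L1}) and $\dot u=3v'$, we find
\begin{align}
\dot\kappa'&=-\dot v\chi-v(\dot\chi+\chi_r)+(v\chi)'''-3(v'\chi')'+(uv\chi)'\nonumber\\
&=-v\kappa-\kappa'(x,t;t)\,\chi . \label{kap}
\end{align}
At $t=0$, equation (\ref{GL}) gives $\chi=\Psi(x,r)$ and
\[
\dot\chi=\int_{-\infty}^x\Psi(y,0)\psi(y,r)\,dy-\Psi(x,0)\Psi(x,r)=-\int_{-\infty}^xv_0(y)\Psi(y,r)\,dy .
\]
So the integrated form of (\ref{psi}) says that $\kappa=0$ at $t=0$.

Let $K(t)=\sup_{0\le r\le T}\|\kappa'(\cdot,t;r)\|_{L^1}$. Since $\kappa$ vanishes at $x=-\infty$, we have $|\kappa|\le K$. Then (\ref{kap}) gives $K(t)\le C\int_0^tK$. Hence $\kappa=0$, and (\ref{main}) solves (\ref{Ito}).

\emph{Step 4: uniqueness.} For any solution, $\mathsf m=u''+u^2/2-3v$ satisfies $\dot{\mathsf m}=-3u'v$. The differences $\bar u,\bar v,\bar{\mathsf m}$ of two solutions with the same data therefore satisfy
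\[
\dot{\bar u}=3\bar v',\qquad \dot{\bar v}=\bar v'''+(u_1\bar v+\bar uv_2)',\qquad
\dot{\bar{\mathsf m}}=-3(\bar u'v_1+u_2'\bar v).
\]
Also $\bar u''=\bar{\mathsf m}+3\bar v-\frac12(u_1+u_2)\bar u$. So $Y=\|\bar u\|_{L^2}^2+\|\bar v\|_{L^2}^2+\|\bar{\mathsf m}\|_{L^2}^2$ controls $\|\bar u\|_{H^2}^2$. Integration by parts gives $\dot Y\le CY$, and thus $Y=0$.

\emph{Step 5: the lifespan.} Since $\int v\,dx$ is conserved, $D(+\infty,t)=\exp(t\int v_0)$ for $t<T^*$. So if $T^*<\infty$, the zero of $D(\cdot,T^*)$ occurs at a finite $x^*$. Choose $x_1$ with $D(x_1,T^*)\neq0$. As $t\to T^*$, the functions $\ln D$ and $(\ln D)'$ stay bounded at $x_1$, while $\ln D(x^*,t)\to-\infty$. By Taylor's formula, $\sup_x|(\ln D)''|\to\infty$.
\end{proof}

No smallness or spectral assumption has been made. The formula also yields a condition for global existence.

\begin{corollary}\label{glob}
Suppose that $\int(g''^2-u_0g'^2+v_0g^2)\,dx\ge0$ for all $g\in C_c^\infty(\mathbb R)$. This holds, for example, if $u_0\le0\le v_0$. Then $T^*=\infty$.
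\end{corollary}

\begin{proof}
Assume $T^*<\infty$. Let $t<T^*$, and let $x$ be a critical point of $D(\cdot,t)$. Differentiating the identity $Z(x)=1$ in $x$ gives
\[
Z_y(x)=\int_0^t\chi'(x,t;s)\Theta(x,s)\,ds .
\]
The kernel $\partial_xk=\Theta(x,s)\psi(x,r)$ has rank one, so by (\ref{chix}) this integral is $(\ln D)'$. Hence $Z_y(x)=0$.

Put $H=\partial^4+\partial u_0\partial+v_0$. Equation (\ref{psi}) gives $H\Theta=\psi$. With (\ref{Z}) and integration by parts, this gives
\[
\chi(t)-\|\chi\|_{L^2(0,t)}^2=\int_{-\infty}^xZ\,HZ\,dy
=Z_{yyy}(x)+\int_{-\infty}^x(Z_{yy}^2-u_0Z_y^2+v_0Z^2)\,dy .
\]
Extend $Z$ by the constant $1$ to the right of $x$. The extension is bounded and its derivative lies in $H^1$. After cutting off at infinity, the hypothesis applies to it. So the last integral is at least $-\|v_0\|_{L^1}$.

Both $|\chi(t)|$ and $|Z_{yyy}(x)|$ are at most $C(1+\|\chi\|_{L^2})$, where $C$ depends only on bounds for $k$ and $\Theta'''$ up to time $T^*$. Therefore $\|\chi\|_{L^2}$ is bounded. It follows that $|\partial_t\ln D|=|\chi(t)|\le C_1$ at all such critical points.

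Take $C_2>\max(C_1,|\int v_0|)$. Then $\ln D+C_2t$ cannot have a negative minimum on $[-\infty,\infty]\times[0,T]$, for any $T<T^*$. Thus $D\ge e^{-C_2t}$, contradicting Theorem \ref{T3}.
\end{proof}

\noindent{\bf Remark 2:} Blow-up does occur for Schwartz data. Let $h=e^x$ outside a compact set, with $-1<\min h<0$. Arrange that the critical points of $h$ are nondegenerate and that $h'''=h$ at each of them. Then $q=(h-h''')/h'$ lies in $C_c^\infty$. Theorem \ref{T2} with $f=1+he^t$ gives a Schwartz solution that blows up at $t=-\ln|\min h|$.

\subsection{Completeness of the multi-solitons}

\begin{theorem}\label{T4}
Let $(u,v)$ be the solution of Theorem \ref{T3}, and let $0<T<T^*$.

(i) If $v_0\neq0$ has compact support, then $(u,v)$ is not an $n$-soliton on $\mathbb R\times[0,T]$ for any $n$.

(ii) For any data and any compact interval $\mathcal I$, there is a sequence of real multi-solitons on $\mathcal I\times[0,T]$ converging there to $(u,v)$, uniformly with all derivatives. They can all be chosen with $u$-component equal to $u_0$ at $t=0$.
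\end{theorem}

\begin{proof}
(i) By Remark 1 we may take $\Lambda$ diagonal with distinct entries and $a=(1,\dots,1)^T$. Set $t=0$ and consider a half-line on which $v_0=0$. There the $\varphi_i'$ solve $(\partial^3+\partial u_0)\varphi_i'=\lambda_i\varphi_i'$ and have sum zero. Since the $\lambda_i$ are distinct, they all vanish. Constant vectors solve the ODE (\ref{X}), so by uniqueness $\varphi$ is constant on $\mathbb R$. Then $v_0=0$, a contradiction.

(ii) Fix $m\ge3$.

\emph{Step 1: reduction to the linear problem.} Put $\phi(x,t;s)=\chi(x,t;t+s)$ for $s,t\ge0$, $s+t\le T$. By (\ref{L1}) and $\kappa=0$,
\[
\dot\phi=\phi'''+u\phi',\qquad \dot\phi'=\phi'_s-v\phi,\qquad v=\phi'|_{s=0},
\]
and $\phi(x,0;s)=\Psi(x,s)$. Suppressing $x$, we obtain
\begin{align*}
\phi(t;s)&=\phi(0;s)+\int_0^t(\phi'''+u\phi')(t_1;s)\,dt_1,\\
\phi'(t;s)&=\phi'(0;s+t)-\int_0^t(v\phi)(t_1;s+t-t_1)\,dt_1,\\
u(t)&=u_0+3\int_0^t\phi''(t_1;0)\,dt_1 .
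\end{align*}
For a multi-soliton $(\hat u,\hat v,\hat\varphi)$ with $\hat u(x,0)=u_0$, the function $\hat\phi=a^Te^{s\Lambda}\hat\varphi$ satisfies the same equations. Hence
\[
d(t)=\|u-\hat u\|_{C^{m-2}(\mathcal I)}+\max_{0\le s\le T-t}\|\phi-\hat\phi\|_{C^m(\mathcal I)}
\]
obeys $d(t)\le Cd(0)+C\int_0^t(d+d^2)$, with $C$ independent of $n$, $\Lambda$ and $a$. If $d(0)$ is small, then $d(t)\le C'd(0)$ as long as the multi-soliton exists.

The multi-soliton then exists up to time $T$. Indeed, $\hat u,\hat v,\hat v',\hat v''$ stay bounded, and with these as coefficients (\ref{ODE}) is linear in the $\hat\varphi^{(j)}$. Time derivatives are expressed through $x$-derivatives by (\ref{Ito}), and $m$ is arbitrary. So it suffices to find solutions $\hat\varphi(x)$ of (\ref{X}) on $\mathcal I$, with $u=u_0$, such that $a^Te^{s\Lambda}\hat\varphi$ is arbitrarily close to $\Psi(\cdot,s)$ in $C^m(\mathcal I)$, uniformly for $0\le s\le T$.

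\emph{Step 2: passage to a circle.} Let $\zeta(x)=\zeta_1(x/\ell)$, where $\zeta_1\in C_c^\infty(-1,1)$ equals $1$ on $[-\frac12,\frac12]$. Take $\ell$ so large that $\zeta=1$ on $\mathcal I$. Identify the ends of $[-\ell,\ell]$. For $w\in H^m$ on this circle, define
\[
A_wg=g'''+(\zeta u_0g)'+\zeta w\int_{-\ell}^xg\,dy,
\]
and put $w_0=\zeta v_0$.

Use the periodic weight $\varpi=1+\ell^2\sin^2(\pi x/2\ell)$ and the norm $\|g\|_*^2=\|g\|_{H^m}^2+\int\varpi g^2$. Uniformly in $\ell$, the weight is comparable to $1+x^2$, and
\[
\|g\|_{L^1}\le C\|g\|_*,\qquad
\Bigl|\int\varpi'g'^2\Bigr|=\Bigl|\int g(\varpi'g')'\Bigr|\le C\|g\|_*^2 .
\]
By (\ref{en}) and the $H^m$ estimate, $e^{sA_{w_0}}$ is bounded in this norm, uniformly in $\ell$ and $0\le s\le T$. As $\psi\in\mathcal S$, the function $\zeta\psi$ solves $g_s=A_{w_0}g$ up to an error whose norm tends to $0$ as $\ell\to\infty$. By Duhamel's formula,
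\[
\int_{-\ell}^xe^{sA_{w_0}}w_0\,dy\ \longrightarrow\ \Psi(x,s)\quad\text{in }C^m(\mathcal I),
\]
uniformly in $s$. We now fix a large $\ell$.

\emph{Step 3: removal of the high modes.} We find $w$, arbitrarily close to $w_0$, that lies in a finite-dimensional invariant subspace of its own operator $A_w$. All norms are now in $H^m$, and $w$ ranges over the real closed unit ball about $w_0$.

The eigenvalues of $\partial^3$ are $-i(\pi j/\ell)^3$, $j\in\mathbb Z$. On the contour $|z|=(\pi(N+\frac12)/\ell)^3$, put $\varrho=N^2+|\operatorname{Re}z|$. Fourier series give
\[
\|(z-\partial^3)^{-1}\|\le\frac C\varrho,\qquad
\|(A_w-\partial^3)(z-\partial^3)^{-1}\|\le\frac{CN}\varrho\le\frac CN .
\]
So $\|(z-A_w)^{-1}\|\le C/\varrho$ for large $N$. Also $\|A_w-A_{\tilde w}\|\le C\|w-\tilde w\|$ and $\oint\varrho^{-2}|dz|\le CN^{-2}$.

Let $\Pi(w)$ and $P$ be the Riesz projections of $A_w$ and $\partial^3$ for this contour. They preserve real functions, and $P$ is the Fourier projection onto $|j|\le N$. The resolvent identity gives
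\[
\|\Pi(w)-P\|\le C/N,\qquad \|\Pi(w)-\Pi(\tilde w)\|\le CN^{-2}\|w-\tilde w\| .
\]
Hence, for large $N$, the map
\[
w\mapsto Pw_0+(1-P)\bigl(\Pi(w)-P\bigr)w
\]
is a contraction of the ball into itself. Its fixed point $w$ tends to $w_0$ as $N\to\infty$.

For this $w$, the vector $g=w-\Pi(w)w$ satisfies $Pg=g$ and $\Pi(w)g=0$. Thus $\|g\|\le(C/N)\|g\|$, and $g=0$. So $w$ lies in the range of $\Pi(w)$, which is $A_w$-invariant and has dimension $n=2N+1$. The range is contained in $H^{m+3}$. Since it contains $w$, bootstrapping shows that it consists of smooth functions.

Let $\mathbf g=(g_1,\dots,g_n)^T$ be a real basis of the range. Write $A_w\mathbf g=\Lambda\mathbf g$ and $w=a^T\mathbf g$, and put $\hat\varphi=\int_{-\ell}^x\mathbf g\,dy$. On $\mathcal I$ this solves (\ref{X}) with $u=u_0$ and $v=w$. Moreover
\[
a^Te^{s\Lambda}\hat\varphi=\int_{-\ell}^xe^{sA_w}w\,dy .
\]
As $N\to\infty$, Duhamel's formula gives $e^{sA_w}w\to e^{sA_{w_0}}w_0$ in $H^m$, uniformly for $0\le s\le T$. With Step 2, this provides what Step 1 requires.
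\end{proof}

\section{Conclusions}

The ODEs for the multi-solitons of the Ito equation are a linear flow on the isotropic $n$-planes in $\mathbb C^{2n+1}$. This accounts for the $2^n$ exponentials observed in \cite{LL}, for the square in the $\tau$-function and for the term $t\sum\lambda_i$. In the generic case the dependence on $x$ reduces to the linear equation (\ref{h}), whose coefficient $q$ is the arbitrary function.

For general decaying data the finite determinant is replaced by the Fredholm determinant (\ref{D}), and
\[
u=u_0+3(\ln D)_{xx},\qquad v=(\ln D)_{xt}
\]
holds on the whole lifespan of the solution. The conjecture of \cite{LL} is false if it is read as saying that every decaying solution is a multi-soliton. It is true in the sense of approximation on compact sets.

Theorem \ref{T4} makes no claim about the approximating multi-solitons outside the chosen rectangle. We do not know whether they can be taken regular and decaying on the whole line.

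\end{document}
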